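\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\begin{flushleft}\huge
\textbf{A Short Proof of Asymptotic Normality for the Empirical Spatial Extremogram}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
\vspace*{2ex}
\textbf{ABSTRACT.} The empirical spatial extremogram estimates how strongly the extremes of a random field cluster. We give a short, elementary proof of the central limit theorem of Cho, Davis and Ghosh for this estimator on a lattice. The proof is a single recursion for characteristic functions, as for independent summands. For the usual metrics in dimension at least two, it dispenses with one of the mixing conditions and permits higher thresholds. For locations drawn from a Poisson process, conditioning on the field replaces the entire blocking argument and yields a central limit theorem with a corrected centering. Max-stable fields illustrate both results.\\
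\vspace*{2ex}
\textit{Keywords:} central limit theorem; extremogram; Poisson sampling; regular variation; strong mixing
\end{flushleft}

\section{Introduction}

A storm or a heat wave rarely affects only one location. The \textit{extremogram} of Davis and Mikosch (2009) quantifies such clustering in a time series, and Cho, Davis and Ghosh (2016), cited below as CDG,\footnote{Statements and numbering refer to arXiv:1408.0412.} extended it to stationary $\R^k$-valued random fields. For sets $A,B$ bounded away from the origin, their \textit{spatial extremogram} is
\begin{equation}\label{rho}
\rho_{AB}(h)=\lim_{x\to\infty}P(X_h\in xB\mid X_0\in xA).
\end{equation}

CDG study two sampling schemes. In the first, the field is recorded on $\Lambda_n=\{1,\dots,n\}^d$, and the \textit{empirical spatial extremogram} (ESE) is
\begin{equation}\label{ese}
\hat\rho_{AB,m}(h)=\frac{n(h)^{-1}\sum_{t:\ t,\,t+h\in\Lambda_n}I\{X_t\in a_mA,\ X_{t+h}\in a_mB\}}{n^{-d}\sum_{t\in\Lambda_n}I\{X_t\in a_mA\}},
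\end{equation}
where
\begin{itemize}
\item $m=m_n\to\infty$, and the threshold $a_m$ satisfies $mP(|X_0|>a_m)\to1$;
\item $n(h)\sim n^d$ counts the pairs in the numerator, which we orient to agree with (\ref{rho}).
\end{itemize}
Their main result, Theorem 2.1, states that (\ref{ese}) is asymptotically normal. Its proof follows Bolthausen (1982). It vectorizes the field, invokes Stein's lemma and estimates three error terms, one of which requires a case analysis of fourth-order covariances. Buhl and Kl\"uppelberg (2018) refine this method to allow higher thresholds. Damek et al.\ (2023) use classical blocking instead, but they assume mixing bounds that are uniform in the sizes of both index sets, so their argument does not give the theorem of CDG. G\'omez-Garc\'ia (2020) takes the asymptotic independence of the blocks as a hypothesis.

The obstacle to blocking is that the conditions of CDG separate only a bounded number of sites from the rest of the field, while a block has many sites. Two observations remove it.
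\begin{itemize}
\item The normalized sum $U$ over a block is uniformly small. So we may replace $e^{iU}$ by $1+iU-U^2/2$ \textit{before} using mixing.
\item Each indicator in (\ref{ese}) involves at most two sites. So each term of $1+iU-U^2/2$ involves at most four, however large the block.
\end{itemize}
The textbook proof for independent summands then goes through. Stein's lemma and the vectorized field are not needed. Fourth-order covariances enter only if the ball containing the lags has just three points, and there a one-line bound suffices for the same recursion. Expanding before decoupling is familiar from the Lindeberg method for dependent variables; see Rio (1995), Dedecker (1998) and Neumann (2013). Our variance computation follows Davis and Mikosch (2009) and CDG.

In the second scheme, the locations form a Poisson process and the ESE is a kernel estimator. Following Li et al.\ (2008), CDG condition on the locations and decouple growing blocks. We condition on the field instead. What remains is a sum over pairs of Poisson points, whose characteristic function is obtained from the Mecke formula. Limit theory for such sums is well developed (Reitzner and Schulte, 2013; Decreusefond et al., 2016), but the case we need has a direct proof of a few lines. Here the centering and the covariance matrix stated in Theorem 2.3 of CDG need correction, and we prove the corrected statement.

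Section \ref{main} states the results for the two schemes, and Section \ref{ex} applies them to max-stable fields. The theorems are proved in the Appendix.

\section{Asymptotics of the ESE}\label{main}

\subsection{Definitions and notation}

Throughout, $\{X_s\}$ is strictly stationary and \textit{regularly varying}. Thus for each finite set $F$ of sites there is a measure $\mu_F$, finite on sets bounded away from the origin, such that $X_F=(X_s)_{s\in F}$ satisfies
\[
mP(X_F\in a_mG)\to\mu_F(G)
\]
whenever the Borel set $G$ is bounded away from the origin and $\mu_F(\partial G)=0$. Write $\mu=\mu_{\{0\}}$.

Fix a non-empty finite set $H$ of non-zero lags and Borel sets $A,B\subset\{x:|x|>\varepsilon\}$, where $\varepsilon>0$. As in the proofs of CDG, it is understood that $\mu(A)>0$, that $A$ is a continuity set of $\mu$, and that $A\times B$ is a continuity set of $\mu_{\{0,h\}}$ for $h\in H$. Put
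\[
p_m(A)=mP(X_0\in a_mA),\qquad \tau_{AB,m}(h)=mP(X_0\in a_mA,\ X_h\in a_mB),\qquad \tau_{AB}(h)=\mu_{\{0,h\}}(A\times B).
\]
The \textit{pre-asymptotic extremogram} is $\rho_{AB,m}(h)=\tau_{AB,m}(h)/p_m(A)$.

Given a metric $d(\cdot,\cdot)$ on the sites, write $\|l\|=d(0,l)$. Let $\alpha_{j,j'}(r)$ be the supremum of $|P(G\cap G')-P(G)P(G')|$ over $G\in\sigma(X_S)$ and $G'\in\sigma(X_T)$ with $\#S\le j$, $\#T\le j'$ and $d(S,T)\ge r$. Mixing is used only through the standard inequality (Ibragimov and Linnik, 1971, Theorem 17.2.1)
\begin{equation}\label{mix}
|\cov(Y,Y')|=|EYY'-EY\,EY'|\le16\,\|Y\|_\infty\|Y'\|_\infty\,\alpha_{\#S,\#T}(d(S,T))
\end{equation}
for bounded complex functions $Y$ of $X_S$ and $Y'$ of $X_T$. The letter $C$ denotes constants that do not depend on $n$, and bounds are meant for all large $n$.

\subsection{Random fields on a lattice}

Let $d\ge1$ and $B_r=\{l\in\Z^d:\|l\|\le r\}$. We use the same two properties of the metric as the proof in CDG: it is translation invariant, and $\#B_r=O(r^d)$. Every norm qualifies. These properties imply that the maximum norm satisfies $|l|_\infty\le C\|l\|$.\footnote{Let $M=|l|_\infty\ge1$. The points $jl+z$, with integer $0\le j\le M/\|l\|$ and $z\in\{0,\dots,M-1\}^d$, are distinct. They lie in $B_{CM}$ by the triangle inequality. Hence $M^{d+1}/\|l\|\le CM^d$.} Fix $\gamma$ with $H\subset B_\gamma$ and let $c=\#B_\gamma$. By symmetry, $c\ge3$. The conditions of CDG are as follows.

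\medskip\noindent
(\textbf{M1}) The sequences $m_n,r_n\to\infty$ satisfy $m_n^{2+2d}/n^d\to0$, $r_n^d/m_n\to0$ and
\begin{gather}
\lim_{R\to\infty}\limsup_{n\to\infty}\ m_n\sum_{R<\|l\|\le r_n}P\Big(\max_{s\in B_\gamma}|X_s|>\epsilon a_m,\ \max_{s\in B_\gamma+l}|X_s|>\epsilon a_m\Big)=0\quad\text{for all }\epsilon>0,\label{c1}\\
m_n\sum_{\|l\|>r_n}\alpha_{c,c}(\|l\|)\to0,\label{c2}\\
\sum_{l\in\Z^d}\alpha_{j,j'}(\|l\|)<\infty\quad\text{for }2c\le j+j'\le4c,\label{c3}\\
\sqrt{m_nn^d}\;\alpha_{c,cn^d}(m_n)\to0.\label{c4}
\end{gather}

To describe the limit, let $H_0=H\cup\{0\}$ and
\[
I_{t,0}=I\{X_t\in a_mA\},\qquad I_{t,h}=I\{X_t\in a_mA,\ X_{t+h}\in a_mB\},\quad h\in H.
\]
For $h,h'\in H_0$ define
\begin{equation}\label{Pi}
\pi_{hh'}(l)=\lim_{n\to\infty}mE[I_{0,h}I_{l,h'}],\qquad \Pi_{hh'}=\sum_{l\in\Z^d}\pi_{hh'}(l).
\end{equation}
The limits exist because the measures $\mu_F$ are consistent under projection and an intersection of two continuity sets is a continuity set. Proposition \ref{var} shows that the series converge.

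\begin{theorem}[CDG, Theorem 2.1]\label{T1}
Let the strictly stationary regularly varying field $\{X_s,s\in\Z^d\}$ satisfy (\textbf{M1}). Then
\[
\sqrt{\frac{n^d}{m_n}}\,\big[\hat\rho_{AB,m}(h)-\rho_{AB,m}(h)\big]_{h\in H}\xrightarrow{d}N(0,\Sigma),
\]
where
\[
\Sigma_{hh'}=\mu(A)^{-2}\big(\Pi_{hh'}-\rho_{AB}(h)\Pi_{0h'}-\rho_{AB}(h')\Pi_{h0}+\rho_{AB}(h)\rho_{AB}(h')\Pi_{00}\big).
\]
\end{theorem}

This $\Sigma$ is the matrix $\mu(A)^{-4}F\Pi F^t$ of CDG written entrywise, with all limit measures normalized by the same $a_m$. The proof, in Appendix A, also covers the following conditions, which omit (\ref{c3}) and no longer tie the gap between blocks to the threshold.

\medskip\noindent
(\textbf{M1}$'$) The sequences $m_n,r_n\to\infty$ satisfy $r_n^d/m_n\to0$, (\ref{c1}) and (\ref{c2}), and there are $q_n\ge1$ with
\[
m_nq_n^{2d}/n^d\to0,\qquad \sqrt{m_nn^d}\;\alpha_{4,n^d}(q_n)\to0.
\]

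\begin{theorem}\label{T2}
Theorem \ref{T1} remains true with (\textbf{M1}$'$) in place of (\textbf{M1}).
\end{theorem}

\begin{remark}\label{R1}
If $c\ge4$, then (\textbf{M1}) implies (\textbf{M1}$'$) with $q_n=m_n$. This is always the case for the Euclidean metric, or any $\ell^p$ metric, in dimension $d\ge2$, since then $c\ge2d+1$.
\end{remark}

\subsection{Random fields on $\R^2$}

Let $\{X_s,s\in\R^2\}$ be jointly measurable, and let $N$ be an independent homogeneous Poisson process of intensity $\nu$. Distances are Euclidean. The observation windows $S_n$ are compact and convex, with area $|S_n|\to\infty$ and
\[
\theta_n(z):=|S_n\cap(S_n-z)|/|S_n|\to1\quad\text{for each }z\in\R^2.
\]
Take a bounded isotropic probability density $w$ and bandwidths $\lambda=\lambda_n\to0$. The ESE is now $\hat\rho_{AB,m}(h)=\hat\tau_{AB,m}(h)/\hat p_m(A)$, where, with $\kappa=\kappa_n=|S_n|\lambda^2/m$,
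\begin{align*}
\hat p_m(A)&=\frac{m}{\nu|S_n|}\sum_{s\in N\cap S_n}I\{X_s\in a_mA\},\\
\hat\tau_{AB,m}(h)&=\frac1{\nu^2\kappa}\sum_{s\ne t\in N\cap S_n}w\Big(\frac{h+s-t}{\lambda}\Big)I\{X_s\in a_mA,\ X_t\in a_mB\}.
\end{align*}
We center it at the ratio of the two expectations,
\begin{equation}\label{bar}
\bar\rho_{AB,m}(h)=\frac{E\hat\tau_{AB,m}(h)}{p_m(A)}=\int w(y)\,\rho_{AB,m}(h-\lambda y)\,\theta_n(h-\lambda y)\,dy.
\end{equation}

\begin{definition}[CDG]
The field satisfies the \textit{local uniform negligibility condition} (LUNC) if, for every $\epsilon>0$,
\[
\lim_{r\downarrow0}\limsup_{m\to\infty}\ mP\Big(\sup_{\|s\|<r}|X_s-X_0|>\epsilon a_m\Big)=0.
\]
\end{definition}

\noindent
(\textbf{M2}$'$) $\quad m_n\lambda_n^2\to0$, $\quad\kappa_n\to\infty\quad$ and $\quad\int_{\R^2}\alpha_{2,2}(\|y\|)\,dy<\infty$.

\begin{theorem}\label{T3}
Under LUNC and (\textbf{M2}$'$),
\[
\sqrt{\kappa_n}\,\big[\hat\rho_{AB,m}(h)-\bar\rho_{AB,m}(h)\big]_{h\in H}\xrightarrow{d}N\big(0,\mu(A)^{-2}\Pi^*\big),
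\]
where
\[
\Pi^*_{hh'}=\nu^{-2}\Big(\int w^2\Big)\big[\tau_{AB}(h)I\{h'=h\}+\tau_{A\cap B,A\cap B}(h)I\{h'=-h\}\big].
\]
\end{theorem}

\begin{remark}
The first and third parts of (\textbf{M2}$'$) belong to condition (M3) of CDG. The second says that the normalization diverges, and Remark \ref{last}, after the proof in Appendix B, shows that it loses none of their cases. Their condition (M2) and their bound on $\alpha_{l,l}$ are not needed.

Theorem 2.3 of CDG is stated with the lattice covariance matrix, although their Proposition 5.5 gives $\Pi^*$. It is also centered at $\rho_{AB,m}$. By Theorem \ref{T3}, that centering is valid exactly when $\sqrt{\kappa_n}\,(\bar\rho_{AB,m}(h)-\rho_{AB,m}(h))\to0$ for $h\in H$. Example \ref{bias} shows that this can fail.
\end{remark}

\section{Examples}\label{ex}

Consider a stationary max-stable field with unit Fr\'echet margins and the Euclidean metric. Take $A=B=(1,\infty)$ and $a_m=m$, and write $\chi=\rho_{AB}$. Then
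\begin{equation}\label{ms}
P(X_0>x,\ X_l>x)=1-2e^{-1/x}+e^{-(2-\chi(l))/x}\le\frac{\chi(l)}x+\frac1{x^2}.
\end{equation}
Corollary 2.2 of Dombry and Eyi-Minko (2012) gives
\begin{equation}\label{dem}
\alpha_{j,j'}(r)\le2jj'\sup_{\|l\|\ge r}\chi(l).
\end{equation}

\begin{example}
On $\Z^d$, suppose $\chi(l)\le C\exp(-\|l\|^\beta/C)$ for some $\beta>0$, as for the max-moving averages and Brown--Resnick processes studied by CDG. Let $m_n\sim n^\zeta$. Then (\textbf{M1}$'$) holds for every $0<\zeta<d$. In comparison, (\textbf{M1}) requires $\zeta<d/(2+2d)$, and Buhl and Kl\"uppelberg (2018) require $\zeta<d/2$.
\end{example}
\begin{proof}
Take $q_n=r_n=(\log n)^{2/\beta}$. A union bound and (\ref{ms}) give (\ref{c1}). By (\ref{dem}), the expressions in the two mixing conditions decay faster than every power of $n$.
\end{proof}

\begin{example}\label{bias}
On $\R^2$, take the Brown--Resnick process with $\chi(y)=2(1-\Phi(\|y\|))$, where $\Phi$ is the standard normal distribution function. Let $S_n=[0,n]^2$, $m_n\sim n^{1/8}$ and $\lambda_n^2=n^{-3/8}$, and let $w$ have compact support. Example 3.4 of CDG admits these choices, with $a=1/4$, and verifies LUNC. Yet $\sqrt\kappa\,|\hat\rho_{AB,m}(h)-\rho_{AB,m}(h)|\to\infty$ in probability if $\|h\|\ne0,1$.
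\end{example}
\begin{proof}
By (\ref{dem}), Theorem \ref{T3} applies, with $\kappa\sim n^{3/2}$. By the equality in (\ref{ms}), $\rho_{AB,m}$ and its derivatives converge to those of $\chi$ uniformly near $h$, where also $\theta_n=1+O(1/n)$. Taylor's formula in (\ref{bar}) gives
\[
\bar\rho_{AB,m}(h)-\rho_{AB,m}(h)=\frac{\lambda^2}4\,\Delta\chi(h)\int\|y\|^2w(y)\,dy+o(\lambda^2).
\]
The Laplacian $\Delta\chi(h)=2\Phi'(\|h\|)(\|h\|-1/\|h\|)$ is non-zero, and $\sqrt\kappa\,\lambda^2\to\infty$.
\end{proof}

\section{Appendix: Proofs}

\subsection{Appendix A: Proof of Theorems \ref{T1} and \ref{T2}}

Fix $u\in\R^{H_0}$ and put $\sigma^2=u^t\Pi u$ and $b=\sqrt{m/n^d}$. The \textit{sites} of an index $e=(t,h)\in\Z^d\times H_0$ are $t$ and $t+h$. Let
\[
\xi_e=b\,u_h(I_e-EI_e),
\]
so that $|\xi_e|\le Cb$. For a cube $Q$, let $U(Q)$ be the sum of the $\xi_e$ whose sites lie in $Q$.

\begin{Proposition}\label{var}
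Assume (\ref{c1}), (\ref{c2}) and $r_n^d/m\to0$. Then the series in (\ref{Pi}) converge, and
\begin{itemize}
\item[(i)] $E\big(\sum_{e\in D}\xi_e\big)^2\le C\,\#D/n^d$ for every finite set $D$ of indices;
\item[(ii)] $EU(Q)^2=(L/n)^d(\sigma^2+o(1))$ for cubes $Q$ of side $L=L_n\to\infty$.
\end{itemize}
\end{Proposition}

\begin{proof}
Given indices $e$ and $f$, choose a site $s$ of $e$ and a site $t$ of $f$ as close together as possible. The event $I_e=1$ forces $|X|>\varepsilon a_m$ at every site of $e$. Together with (\ref{mix}), this gives $m|\cov(I_e,I_f)|\le g_n(t-s)$, where
\[
g_n(l)=\begin{cases}mP(|X_0|>\varepsilon a_m,\ |X_l|>\varepsilon a_m)+C/m,&\|l\|\le r_n,\\ 16\,m\,\alpha_{2,2}(\|l\|),&\|l\|>r_n.\end{cases}
\]
The three assumptions yield $\lim_{R\to\infty}\limsup_n\sum_{\|l\|>R}g_n(l)=0$.

For $e=(0,h)$ and $f=(l,h')$, the difference $t-s$ is one of $l$, $l+h'$, $l-h$ and $l+h'-h$. So the functions $l\mapsto m|\cov(I_{0,h},I_{l,h'})|$ have the same tail property as $g_n$. Since $m\cov(I_{0,h},I_{l,h'})\to\pi_{hh'}(l)$ for each $l$, the limit is summable and the convergence holds in $\ell^1(\Z^d)$. In particular $\sum_f|E\xi_e\xi_f|\le C/n^d$ for every $e$, which proves (i). For (ii), stationarity gives
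\[
(n/L)^dEU(Q)^2=\sum_{h,h'\in H_0}u_hu_{h'}\sum_{l\in\Z^d}\frac{\#\{t:\ t,\,t+h,\,t+l,\,t+l+h'\in Q\}}{L^d}\;m\cov(I_{0,h},I_{l,h'}),
\]
and each fraction lies in $[0,1]$ and tends to $1$.
\end{proof}

\begin{Proposition}\label{clt}
Under (\textbf{M1}) or (\textbf{M1}$'$), $Ee^{iU(\Lambda_n)}\to e^{-\sigma^2/2}$.
\end{Proposition}

\begin{proof}
Put $q=m$ under (\textbf{M1}) and $q=q_n$ under (\textbf{M1}$'$). In both cases $bq^d\to0$ and $\sqrt{mn^d}\,\alpha_{2,n^d}(q)\to0$.

\medskip\noindent\textbf{Step 1}. \textit{Blocks.} Choose integers $L$ with $L/q\to\infty$ so slowly that $\delta:=bL^d\to0$ and, under (\textbf{M1}), also $\eta:=m^2L^{2d}/n^d\to0$. Since $q=o(L)$ and $L=o(n)$, the set $\Lambda_n$ contains $K\sim(n/L)^d$ cubes $Q_1,\dots,Q_K$ of side $L$ at mutual distance at least $q$. Write
\[
U_j=U(Q_j),\qquad W_j=U_1+\dots+U_j,\qquad v=EU_j^2.
\]
Then $|U_j|\le C\delta$ and $K\delta\le\sqrt{mn^d}$, and $Kv\to\sigma^2$ by Proposition \ref{var}(ii). The difference $U(\Lambda_n)-W_K$ has $o(n^d)$ terms, so it tends to $0$ in $L^2$ by Proposition \ref{var}(i). It therefore suffices to treat $W_K$.

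\medskip\noindent\textbf{Step 2}. \textit{The recursion.} Multiply $e^{iU_j}=1+iU_j-U_j^2/2+O(\delta U_j^2)$ by $e^{iW_{j-1}}$ and take expectations:
\[
Ee^{iW_j}=\Big(1-\frac v2\Big)Ee^{iW_{j-1}}+i\cov(U_j,e^{iW_{j-1}})-\frac12\Gamma_j+O(\delta v),\qquad \Gamma_j:=\cov(U_j^2,e^{iW_{j-1}}).
\]
Now $U_j$ is a sum of $O(L^d)$ terms of size $O(b)$, each involving at most two sites of $Q_j$. Likewise $U_j^2$ is a sum of $O(L^{2d})$ terms of size $O(b^2)$, each involving at most four. Applying (\ref{mix}) term by term gives
\begin{equation}\label{key}
|\cov(U_j,e^{iW_{j-1}})|\le C\delta\,\alpha_{2,n^d}(q),\qquad |\Gamma_j|\le C\delta^2\alpha_{4,n^d}(q).
\end{equation}
We iterate the recursion from $W_0=0$. Since $0\le1-v/2\le1$, $K\delta\,\alpha_{2,n^d}(q)\to0$ and $K\delta v\to0$, we get
\begin{equation}\label{rec}
Ee^{iW_K}=\Big(1-\frac v2\Big)^K-\frac12\sum_{j=1}^K\Big(1-\frac v2\Big)^{K-j}\Gamma_j+o(1).
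\end{equation}
The first term tends to $e^{-\sigma^2/2}$. Under (\textbf{M1}$'$), (\ref{key}) gives $\sum_j|\Gamma_j|\le C\delta\sqrt{mn^d}\,\alpha_{4,n^d}(q)\to0$. By Remark \ref{R1}, this finishes the proof except under (\textbf{M1}) with $c=3$.

\medskip\noindent\textbf{Step 3}. \textit{The case $c=3$.} Equation (\ref{rec}) holds uniformly over the $K!$ numberings of the blocks, and its left side does not depend on the numbering. We may therefore replace each $\Gamma_j$ by its average $\bar\Gamma_j$ over all numberings. (Deng and Zhang (2020) use such averaging for independent summands.)

Let $J$ be a set of $p$ blocks. Each of their $pL^d$ sites occurs in $O(L^d)$ of the products $\xi_e\xi_f$ that make up $\sum_{j'\in J}U_{j'}^2$. Bounding the covariance of two products by (\ref{mix}) at a closest pair of their sites, and using (\ref{c3}),
\[
\var\Big(\sum_{j'\in J}U_{j'}^2\Big)\le Cb^4L^{2d}\cdot pL^d\sum_{l\in\Z^d}\alpha_{4,4}(\|l\|)\le\frac{Cp\eta}{K}.
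\]
Fix the first $j-1$ blocks and let $J$ consist of the other $p=K-j+1$. The average of $\Gamma_j$ over the choice of the $j$th block is $p^{-1}\cov(\sum_{j'\in J}U_{j'}^2,e^{iW_{j-1}})$. By Cauchy--Schwarz, its modulus is at most $C\sqrt{\eta/(Kp)}$. Hence
\[
\sum_{j=1}^K|\bar\Gamma_j|\le C\sqrt{\eta/K}\,\sum_{p=1}^Kp^{-1/2}\le2C\sqrt\eta\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
For $h\in H_0$ let $T_h=b\sum_{t:\ t,\,t+h\in\Lambda_n}(I_{t,h}-EI_{t,h})$, so that $U(\Lambda_n)=\sum_hu_hT_h$. As $u$ is arbitrary, Proposition \ref{clt} gives $(T_h)_{h\in H_0}\xrightarrow{d}N(0,\Pi)$. From (\ref{ese}),
\[
\sqrt{\frac{n^d}m}\,\big(\hat\rho_{AB,m}(h)-\rho_{AB,m}(h)\big)=\frac{(n^d/n(h))\,T_h-\rho_{AB,m}(h)\,T_0}{p_m(A)+bT_0}=\frac{T_h-\rho_{AB}(h)T_0}{\mu(A)}+o_p(1).
\]
The right-hand sides converge jointly to $N(0,\Sigma)$.
\end{proof}

\subsection{Appendix B: Proof of Theorem \ref{T3}}

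We use the Mecke formula (Last and Penrose, 2018, Theorem 4.4): for measurable $G$,
\[
E\sum_{s\ne t\in N}G(s,t,N)=\nu^2\iint EG(s,t,N\cup\{s,t\})\,ds\,dt,
\]
provided the right side is finite with $|G|$ in place of $G$. It leads to a differential equation for the characteristic function, in the manner of Tikhomirov (1980).

\begin{Proposition}\label{poi}
Let $f$ be a non-random, bounded, symmetric, measurable real function on $\R^2\times\R^2$ with compact support. Put
\[
Z=\frac12\sum_{s\ne t\in N}f(s,t),\qquad M=\frac{\nu^2}2\iint f,\qquad V=\frac{\nu^2}2\iint f^2.
\]
Then, with $C$ depending only on $\nu$,
\begin{equation}\label{pb}
\big|Ee^{i(Z-M)}-e^{-V/2}\big|\le C\Big(\|f\|_\infty^2+\sup_s\int|f(s,t)|\,dt\Big)\iint|f|.
\end{equation}
\end{Proposition}

\begin{proof}
Let $\varphi(x)=Ee^{ixZ}$ for $0\le x\le1$, and let $D_s=\sum_{y\in N}f(s,y)$. Adding $s$ and $t$ to $N$ increases $Z$ by $f(s,t)+D_s+D_t$, so
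\[
\varphi'(x)=\frac{i\nu^2}2\iint f(s,t)\,e^{ixf(s,t)}\,Ee^{ix(Z+D_s+D_t)}\,ds\,dt.
\]
The last expectation differs from $\varphi(x)$ by at most $E|D_s|+E|D_t|\le2\nu\sup_s\int|f(s,y)|\,dy$. Also $|e^{ixf}-1-ixf|\le\|f\|_\infty^2$. Thus $|\varphi'(x)-(iM-xV)\varphi(x)|$ is bounded by the right side of (\ref{pb}). The derivative of $\varphi(x)\exp\{-ixM-(1-x^2)V/2\}$ then obeys the same bound. Integrating it over $[0,1]$ proves (\ref{pb}).
\end{proof}

Now fix $u\in\R^H$, put $\sigma^2=u^t\Pi^*u$, and take $f(s,t)=f_0(s,t)+f_0(t,s)$, where
\[
f_0(s,t)=\frac{1}{\nu^2\sqrt\kappa}\sum_{h\in H}u_h\,w\Big(\frac{h+s-t}\lambda\Big)I\{s,t\in S_n,\ X_s\in a_mA,\ X_t\in a_mB\}.
\]
Then $Z=\sqrt\kappa\sum_hu_h\hat\tau_{AB,m}(h)$, while $M=E[Z\mid X]$ and $V$ are functions of the field. For a non-random function $\psi$,
\begin{equation}\label{psi}
|f(s,t)|\le\psi(t-s)\,I\{s\in S_n,\ |X_s|>\varepsilon a_m\},\qquad\|\psi\|_\infty\le\frac C{\sqrt\kappa},\qquad\|\psi\|_1\le\frac{C\lambda^2}{\sqrt\kappa}.
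\end{equation}
In particular, $E\iint|f|\le C|S_n|\,\|\psi\|_1/m\le C\sqrt\kappa$.

\begin{Proposition}\label{MV}
Assume LUNC and $\int\alpha_{2,2}(\|y\|)\,dy<\infty$. Then
\[
\var M\le Cm\lambda^2,\qquad\var V\le Cm\lambda^2/\kappa,\qquad EV\to\sigma^2.
\]
\end{Proposition}

\begin{proof}
By (\ref{mix}),
\[
|\cov(f(s,s+y),f(s',s'+y'))|\le16\,\psi(y)\psi(y')\sum_{z\in\{0,y\}}\sum_{z'\in\{0,y'\}}\alpha_{2,2}(\|s'+z'-s-z\|).
\]
Integrating first over $s'$, and then over $s\in S_n$, $y$ and $y'$, gives $\var M\le C|S_n|\,\|\psi\|_1^2\le Cm\lambda^2$. The same computation with $f^2$ and $\psi^2$ bounds $\var V$.

Next, $V=\nu^2\iint\big(f_0(s,t)^2+f_0(s,t)f_0(t,s)\big)\,ds\,dt$. Substituting $t-s=z_n:=h-\lambda y$ gives
\[
EV=\sum_{h,h'\in H}\frac{u_hu_{h'}}{\nu^2}\int w(y)\Big[w\Big(y+\frac{h'-h}\lambda\Big)\tau_{AB,m}(z_n)+w\Big(y-\frac{h'+h}\lambda\Big)\tau_{A\cap B,A\cap B,m}(z_n)\Big]\theta_n(z_n)\,dy.
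\]
The factors $\tau$ and $\theta_n$ are uniformly bounded and $w\in L^2$, so terms with a non-zero shift vanish in the limit. For the other terms, dominated convergence yields $EV\to\sigma^2$ once we check the following limits for fixed $y$.

First, $\theta_n(z_n)\to1$. Indeed, the $z_n$ lie in a fixed square with vertices $y_1,\dots,y_4$, and convexity gives $S_n-z_n\supset\bigcap_j(S_n-y_j)$.

Second, $\tau_{AB,m}(z_n)\to\tau_{AB}(h)$. By LUNC, $mP(|X_{z_n}-X_h|>\epsilon a_m)\to0$ for each $\epsilon>0$. Off this event, replacing $X_h$ by $X_{z_n}$ changes $I\{(X_0,X_h)/a_m\in A\times B\}$ only if $(X_0,X_h)/a_m$ lies in the closed $\epsilon$-neighborhood of $\partial(A\times B)$. Hence $\limsup_n|\tau_{AB,m}(z_n)-\tau_{AB,m}(h)|$ is at most the $\mu_{\{0,h\}}$-measure of that neighborhood, which tends to $0$ with $\epsilon$. The same argument applies to $(A\cap B)^2=(A\times B)\cap(B\times A)$. This set is needed only when $-h\in H$, and it is then a continuity set by stationarity.
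\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Apply Proposition \ref{poi} conditionally on $X$. By (\ref{psi}),
\[
\big|Ee^{i(Z-M)}-Ee^{-V/2}\big|\le C(\kappa^{-1/2}+\lambda^2)\to0.
\]
By Proposition \ref{MV}, $V\to\sigma^2$ and $M-EZ\to0$ in probability. So $Ee^{i(Z-EZ)}\to e^{-\sigma^2/2}$ for every $u$, that is,
\[
\sqrt\kappa\,\big[\hat\tau_{AB,m}(h)-E\hat\tau_{AB,m}(h)\big]_{h\in H}\xrightarrow{d}N(0,\Pi^*).
\]
The denominator has mean $p_m(A)\to\mu(A)$. Conditioning on $X$ and using (\ref{mix}),
\[
\var\hat p_m(A)\le\frac{m^2}{|S_n|}\Big(\frac1\nu+16\int\alpha_{1,1}(\|y\|)\,dy\Big)\le\frac{Cm^2}{|S_n|}=\frac{Cm\lambda^2}\kappa=o(1/\kappa).
\]
Since $0\le\bar\rho_{AB,m}(h)\le1$, the theorem follows from Slutsky's theorem and the identity
\[
\hat\rho_{AB,m}(h)-\bar\rho_{AB,m}(h)=\frac{\hat\tau_{AB,m}(h)-E\hat\tau_{AB,m}(h)-\bar\rho_{AB,m}(h)\,(\hat p_m(A)-p_m(A))}{\hat p_m(A)}.\qedhere
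\]
\end{proof}

\begin{remark}\label{last}
CDG do not list $\kappa\to\infty$ as a hypothesis. They work with $|S_n|$ of order $n^2$ and $m=o(n)$. They also require that, for a single lag, $Z-EZ$ have a bounded moment of some order above $2$ when $S_n$ is replaced by a square $S_n'$ of side of order $n^a$, $0<a<1$. The conclusion of Theorem \ref{T3} holds with these assumptions in place of $\kappa\to\infty$. To see this, note that whatever the size of $\kappa$, we have $E|Z|\le C\sqrt\kappa$. Sorting two pairs of Poisson points by the number of points they share also gives
\[
\var Z=EV+\nu^3E\int\Big(\int f(s,t)\,dt\Big)^2ds+\var M\to\sigma^2,
\]
the middle term being $O(\lambda^2)$ by (\ref{psi}). If $\tau_{AB}(h)>0$ for some $h\in H$, apply these two facts to $S_n'$ and that lag. H\"older's inequality keeps $E|Z-EZ|$ away from $0$, so $\liminf|S_n'|\lambda^2/m>0$, and hence $\kappa\to\infty$. Otherwise $\Pi^*=0$, and the last identity of the proof gives the conclusion, because $\var Z\to0$ and $(1+\kappa)\var\hat p_m(A)\to0$.
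\end{remark}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bolthausen, E. (1982). On the central limit theorem for stationary mixing random fields. \textit{Ann. Probab.} 10, 1047--1050.
\item Buhl, S. and Kl\"uppelberg, C. (2018). Limit theory for the empirical extremogram of random fields. \textit{Stochastic Process. Appl.} 128, 2060--2082. arXiv:1609.04961.
\item Cho, Y., Davis, R. A. and Ghosh, S. (2016). Asymptotic properties of the empirical spatial extremogram. \textit{Scand. J. Stat.} 43, 757--773. arXiv:1408.0412.
\item Damek, E., Mikosch, T., Zhao, Y. and Zienkiewicz, J. (2023). Whittle estimation based on the extremal spectral density of a heavy-tailed random field. \textit{Stochastic Process. Appl.} 155, 232--267. arXiv:2211.03260.
\item Davis, R. A. and Mikosch, T. (2009). The extremogram: a correlogram for extreme events. \textit{Bernoulli} 15, 977--1009.
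\item Decreusefond, L., Schulte, M. and Th\"ale, C. (2016). Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry. \textit{Ann. Probab.} 44, 2147--2197.
\item Dedecker, J. (1998). A central limit theorem for stationary random fields. \textit{Probab. Theory Related Fields} 110, 397--426.
\item Deng, H. and Zhang, C.-H. (2020). Beyond Gaussian approximation: bootstrap for maxima of sums of independent random vectors. \textit{Ann. Statist.} 48, 3643--3671.
\item Dombry, C. and Eyi-Minko, F. (2012). Strong mixing properties of max-infinitely divisible random fields. \textit{Stochastic Process. Appl.} 122, 3790--3811.
\item G\'omez-Garc\'ia, J. G. (2020). A dependent Lindeberg central limit theorem for cluster functionals on stationary random fields. arXiv:2003.03280.
\item Ibragimov, I. A. and Linnik, Yu. V. (1971). \textit{Independent and Stationary Sequences of Random Variables}. Wolters-Noordhoff.
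\item Last, G. and Penrose, M. (2018). \textit{Lectures on the Poisson Process}. Cambridge University Press.
\item Li, B., Genton, M. G. and Sherman, M. (2008). On the asymptotic joint distribution of sample space--time covariance estimators. \textit{Bernoulli} 14, 228--248.
\item Neumann, M. H. (2013). A central limit theorem for triangular arrays of weakly dependent random variables, with applications in statistics. \textit{ESAIM Probab. Stat.} 17, 120--134.
\item Reitzner, M. and Schulte, M. (2013). Central limit theorems for U-statistics of Poisson point processes. \textit{Ann. Probab.} 41, 3879--3909.
\item Rio, E. (1995). About the Lindeberg method for strongly mixing sequences. \textit{ESAIM Probab. Stat.} 1, 35--61.
\item Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \textit{Theory Probab. Appl.} 25, 790--809.
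\end{list}

\end{document}
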